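# Robust Regression Inference under Nonstationarity with Size Error $O(1/T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** With stationary data, heteroskedasticity and autocorrelation robust (HAR) tests can have size error $O(1/T)$. When second moments change over time, fixed-$b$ limits are not pivotal and the known error bounds are much weaker. We show that the stationary rate can be recovered. We project the regression scores on local basis functions and apply a Welch-type adjustment estimated from fourth powers of such projections. The resulting two-sided test has size error $O(1/T)$, and its power is within $O(T^{-1/2})$ of that of the test with known variance. The bounds are uniform over bounded designs and over covariance matrices with summable second lag moments. They need no smoothness in time and hold for a broad class of non-Gaussian errors. Standard consistent kernel tests cannot do better than $T^{-2/3}$ on the same class.

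## 1 Introduction

This paper constructs an accurate test for a regression coefficient when the errors are serially dependent and their variances and autocorrelations change over time in an unknown way. Volatility shifts, policy changes and crises all produce such data. Trends and event dummies make the regression scores nonstationary even when the errors are stationary.

Under stationarity, the accuracy of HAR inference in the Gaussian location model is well understood. Tests based on the fixed-$b$ theory of Kiefer and Vogelsang (2005) have an error in rejection probability (ERP) of $O(1/T)$. See Jansson (2004), whose bound has an extra logarithm, Sun, Phillips and Jin (2008), and Zhang and Shao (2013). Lazarus, Lewis and Stock (2021) find the best trade-off among kernel and series tests. With $K$ equivalent degrees of freedom, the size distortion is of order $(K/T)^2$ and the size-adjusted power loss is of order $1/K$.

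These results do not survive nonstationarity. Casini (2024) shows that the fixed-$b$ limit then depends on the whole path of second moments. Estimating that path gives an ERP of $O(T^{-\gamma})$ with $\gamma<1/2$ in a Gaussian location model. Casini, Deng and Perron (2021) derive expansions for consistent kernel tests in a nonstationary Gaussian location model. This leaves open whether any test retains the stationary accuracy and the stationary size–power trade-off.

We show that one does. With $K$ basis functions, our test has ERP
$$O\big((K/T)^2+K^{-2}+T^{-1}\big)$$
and size-adjusted power loss $O(1/K)$. It therefore matches the orders of the stationary trade-off for all $K\ge\sqrt T$, and $K\asymp\sqrt T$ gives ERP $O(1/T)$. We allow general regressors and non-Gaussian errors, and the moments may jump at every date. We also show that the Bartlett, Parzen and quadratic spectral (QS) tests have worst-case ERP of order at least $T^{-2/3}$, for every consistent nonrandom bandwidth and every nonrandom critical value.

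The construction starts from Hounyo and Kim (2025). To compare two stationary samples with unequal long-run variances (LRVs), they estimate each LRV from basis projections. They handle the resulting lack of pivotality by a Welch-type moment adjustment. Their bootstrap also uses sine and cosine pairs whose squares have a constant sum at every date. We treat a nonstationary series as many adjacent samples with unequal LRVs. The constant sum of squares keeps the bias of the LRV estimator at second order under any heterogeneity. The main difficulty is that the Welch adjustment now involves squares of local LRVs, which cannot be estimated consistently one at a time. We estimate their sums by fourth powers of projections on the *square roots* of the basis functions.

Second-order adjustments of critical values go back to Welch (1947). Rothenberg (1988) develops them for robust regression tests, and Bell and McCaffrey (2002) and Gafarov and Ura (2026) give refinements for independent clusters. Heinrichs and Dette (2021) and Heinrichs and Mies (2026) construct self-normalized statistics that remain pivotal under nonstationarity. The block tests of Ibragimov and Müller (2010) and Canay, Romano and Shaikh (2017) also allow changing variances, and we compare them with ours in Section 5.1. Tapering to reduce bias is classical; see Paparoditis and Politis (2001). Our treatment of non-Gaussian errors uses the covariance identities of Nourdin and Peccati (2012).

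Section 2 gives the model and the lower bound for conventional tests. Section 3 presents the new test and its properties, and Section 4 concludes. Section 5 contains all proofs.

## 2 Setup and Conventional HAR Tests

Consider
$$y_t=x_t'\beta+u_t,\qquad t=1,\dots,T,$$
with $Eu=0$ and $\operatorname{Var}(u)=\Gamma$. The regressors $x_t\in\mathbb R^d$ are nonrandom; strictly exogenous random regressors are handled by conditioning. We test $H_0:\theta=\theta_0$, where $\theta=r'\beta$.

Let $X$ be the design matrix, $M=I-X(X'X)^{-1}X'$, $\hat u=Mu$ and $a=TX(X'X)^{-1}r$. For $f,g\in\mathbb R^T$ put $\sigma(f,g)=f'\Gamma g/T$. The least squares estimator satisfies
$$z:=\sqrt T(\hat\theta-\theta)=a'u/\sqrt T,\qquad \Omega:=\operatorname{Var}(z)=\sigma(a,a).$$

**Assumption 1.** $|r|\le C_0$, $\max_t|x_t|\le C_0$, and $X'X/T\succeq I/C_0$.

**Assumption 2.** $\Omega\ge1/C_0$ and $\max_t\sum_s\{1+(s-t)^2\}|\Gamma_{st}|\le C_0$.

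For stationary errors, the second part of Assumption 2 is the summability condition in Zhang and Shao (2013). It places no restriction on how $\Gamma_{t,t+h}$ varies with $t$. All objects may depend on $T$. The constants $C$, and those implicit in $O(\cdot)$, depend only on the constants in the assumptions, on $d$, on the level $\alpha$, and on a bound for the local alternative.

Let $c$ be the $1-\alpha$ quantile of $\chi^2_1$. A conventional test rejects when $T(\hat\theta-\theta_0)^2>c_T\hat\Omega_k$, where
$$\hat\Omega_k=\frac1T\sum_{s,t}k\Big(\frac{s-t}{S}\Big)a_s\hat u_s\,a_t\hat u_t .$$
Here $c_T$ is a nonrandom critical value, such as $c$ or a fixed-$b$ quantile. When $S/T$ is fixed, the limit is not pivotal (Casini, 2024). The next result treats consistent bandwidths.

**Theorem 1.** *Let $x_t=1$, $r=1$ and $\alpha\le0.08$, and let $k$ be the Bartlett, Parzen or QS kernel. Let $S$ and $c_T$ be nonrandom, with $S\to\infty$ and $S/T\to0$. Consider three Gaussian error processes:*

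- *(0) $\Gamma=I$;*
- *(1) $\Gamma_{tt}=1$, $\Gamma_{t,t\pm1}=1/4$, and all other entries zero;*
- *(2) independent errors with variance $1/2$ for $t\le T/2$ and $3/2$ afterwards.*

*There is $c_1>0$ such that, for large $T$, the largest of the three absolute ERPs is at least $c_1(S/T+S^{-2})\ge c_1T^{-2/3}$.*

Under stationarity, fixed-$b$ critical values remove the term of order $S/T$. Under nonstationarity its coefficient depends on the variance path and has to be estimated.

## 3 Series HAR Tests under Nonstationarity

Let $\psi(x)=\sin\{\tfrac\pi2\cos^2(\pi x/2)\}$ for $|x|\le1$, and $\psi(x)=0$ otherwise. This is the Vorbis window from signal processing. For an integer $1\le K\le T$, set $S=T/K$ and
$$\psi_j(t)=\psi(t/S-j),\qquad j=0,\dots,K.$$
We have $\psi(x)^2+\psi(x-1)^2=1$ on $[0,1]$. On $[-1,1]$, $\sqrt\psi$ equals $\cos(\pi x/2)$ times a smooth positive function. This gives the three properties we use.

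- **(P1)** $\psi_j\ge0$ and $\sum_j\psi_j(t)^2=1$ for every $t$.
- **(P2)** Each $\psi_j$ has at most $CT/K$ nonzero entries and overlaps at most $C$ others.
- **(P3)** $|\sqrt{\psi_j(s)}-\sqrt{\psi_j(t)}|\le C|s-t|/S$.

Products and square roots of vectors are taken entrywise. Define the projection coefficients and series estimators by
$$\hat z(f)=\frac{f'\hat u}{\sqrt T},\qquad \hat\sigma(f,g)=\sum_j\hat z(\psi_jf)\,\hat z(\psi_jg),\qquad \hat\Omega=\hat\sigma(a,a).$$
Thus $\hat\sigma$ is the covariance under a series wild bootstrap of the Hounyo–Kim type, with multipliers $\sum_j\psi_j(t)v_j$ and independent standardized $v_j$.

**Welch-type adjustment.** Put $f_j=\psi_ja$. Four quantities govern the distribution of $z^2/\hat\Omega$:
$$b=\sum_j\sigma(f_j,f_j)-\Omega,\qquad B=\sum_j\{\sigma(f_j,f_j)-\sigma(Mf_j,Mf_j)\},$$
$$V=\sum_{j,k}\sigma(Mf_j,Mf_k)^2,\qquad W=\sum_j\sigma(a,Mf_j)^2 .$$
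We have $E\hat\Omega=\Omega+b-B$. Here $b$ is the smoothing bias, and $B$ comes from using residuals. For Gaussian errors, $\operatorname{Var}\hat\Omega=2V$ and $\operatorname{Cov}(z^2,\hat\Omega)=2W$. The ratio $\Omega^2/V$ is the Welch–Satterthwaite number of degrees of freedom. The term $W$ reflects dependence between the numerator and the denominator.

Let $p_j=\sqrt{\psi_j}\,a$ and $p_{jk}=\sqrt{\psi_j\psi_k}\,a$, so that $p_{jk}=0$ for $|j-k|>1$. Lemma 1 below shows that the covariances $\sigma(a,f_j)$ and $\sigma(f_j,f_k)$ are close to the variances $\sigma(p_j,p_j)$ and $\sigma(p_{jk},p_{jk})$. The squared variance of a centered Gaussian variable is one third of its fourth moment. We therefore define
$$\hat B=\sum_j\{\hat\sigma(f_j,f_j)-\hat\sigma(Mf_j,Mf_j)\},\qquad \hat V=\frac13\sum_{j,k}\hat z(p_{jk})^4,$$
$$\hat W=\frac13\sum_j\hat z(p_j)^4+\sum_j\{\hat\sigma(a,Mf_j)^2-\hat\sigma(a,f_j)^2\}.$$
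The test rejects $H_0$ when
$$T(\hat\theta-\theta_0)^2>c\,\tilde\Omega,\qquad 
\tilde\Omega=\hat\Omega+\hat B+\frac{\tfrac12(1+c)\hat V-(c-1)\hat W}{\hat\Omega}.\tag{1}$$
We set $\tilde\Omega=0$ if $\hat\Omega=0$.

### 3.1 Case 1: Gaussian Errors

Let $\pi(\delta)$ be the probability of (1) when $\theta=\theta_0+\delta\sqrt{\Omega/T}$. Let $F_\delta$ be the distribution function of the square of a $N(\delta,1)$ variable. Write $\phi$ for the standard normal density, put $\phi_\pm=\phi(\sqrt c\mp\delta)$, and define
$$L(\delta)=\frac{c\delta}{4}(\phi_+-\phi_-)\frac{V-4W}{\Omega^2}+\frac{\sqrt c\,\delta^2}{2}(\phi_++\phi_-)\frac{W}{\Omega^2}.$$
The function $L$ is even, and $L(0)=0$.

**Theorem 2.** *Under Assumptions 1 and 2, $b=O(K^2/T^2)$ and $V+W=O(1/K)$. If also $u$ is Gaussian, then for $K\le T/C$ and bounded $\delta$,*
$$\pi(\delta)=1-F_\delta\big(c(1+b/\Omega)\big)-L(\delta)+O\big(K^{-2}+K/T^2\big).\tag{2}$$

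Under the null, no term of order $1/K$ remains, whatever the design and the path of second moments. The leading size-adjusted power loss is $L(\delta)$.

### 3.2 Case 2: Non-Gaussian Errors

Let $e=(e_i)$ be a countable family of independent standard normal variables, and let $D_i$ denote the derivative with respect to $e_i$. For a function $\xi$ of $e$, put
$$\|\xi\|_{n,q}=\sum_{l=0}^n\ \sum_{i_1,\dots,i_l}\|D_{i_1}\cdots D_{i_l}\xi\|_q ,$$
where $\|\cdot\|_q$ is the $L^q$ norm.

**Assumption 3.** Each $u_t$ is a smooth function of $e$ in the Malliavin sense. For all $n$ and $q$,
$$\max_t\|u_t\|_{n,q}\le C_{n,q},\qquad \sup_i\sum_t\|D_iu_t\|_{n,q}\le C_{n,q}.$$

One example is the time-varying linear process $u_t=\sum_h b_{th}\varepsilon_{t-h}$, with $\sum_h\sup_t|b_{th}|<\infty$ and centered $\varepsilon_s=G_s(e_s)$. It suffices that $G_s$ and its derivatives grow at most exponentially, uniformly in $s$. This allows centered $\chi_1^2$, lognormal and uniform innovations whose laws change with time. The innovations may also have stochastic volatility, $\varepsilon_s=e_{1s}\exp(\sum_h\vartheta_{sh}e_{2,s-h})$, with $\sum_h\sup_s|\vartheta_{sh}|<\infty$.

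**Theorem 3.** *Let Assumptions 1–3 hold, with $K\le T/C$ and $\delta$ bounded. Then (2) holds for $\{\pi(\delta)+\pi(-\delta)\}/2$ with remainder $O(K^{-2}+T^{-1})$. It holds for $\pi(\delta)$ with remainder $O(K^{-2}+T^{-1/2})$.*

Taking $K\asymp\sqrt T$ in Theorems 2 and 3 gives our main conclusion.

**Corollary 1.** *Let Assumptions 1 and 2 hold, and let $u$ be Gaussian or satisfy Assumption 3. With $K=\lceil\sqrt T\rceil$ and $\delta$ bounded,*
$$|\pi(0)-\alpha|\le \frac CT,\qquad |\pi(\delta)-\{1-F_\delta(c)\}|\le \frac C{\sqrt T}.$$

Here $1-F_\delta(c)$ is the Gaussian power of the least squares test with known $\Omega$. Since $\tilde\Omega$ does not depend on $\theta_0$, inverting (1) gives a symmetric confidence interval with coverage error $O(1/T)$.

*Remark 1.* The proofs use time only through (P1)–(P3) and Assumption 2. For spatial data, $|s-t|$ can be replaced by the distance between sites. Any $K+1$ functions satisfying (P1)–(P3) for some $S$, with $K\le T$, then give ERP $O(S^{-2}+K^{-2}+T^{-1})$.

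## 4 Conclusion

Nonstationarity destroys the pivotality of fixed-$b$ statistics, but the $O(1/T)$ accuracy of the stationary theory is still attainable. A local series estimator with a Welch-type adjustment attains it with vanishing power loss. It requires no estimate of break dates or of a time-varying spectrum.

Our results concern two-sided tests of one restriction with bounded exogenous regressors. Assumption 3 excludes discrete errors. The constants are not explicit, and we report no simulations. Joint hypotheses and one-sided tests under skewness would need further corrections.

## 5 Appendix

### 5.1 Comparison with Block-Based Tests

Ibragimov and Müller (2010) and Canay, Romano and Shaikh (2017) use a fixed number of blocks. Under heterogeneous variances, the first test is asymptotically conservative at conventional levels and the second is asymptotically exact. With a fixed number of blocks, both lose a nonvanishing amount of power even when the data are stationary.

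If the number $K$ of blocks grows, the covariance ignored at their edges is of order $K/T$, as for process (1) in Theorem 1. Properties (P1) and (P3) reduce this to $(K/T)^2$. Neighboring projections are then correlated, which is why we use the adjustment in (1) in place of an argument based on independent blocks.

### 5.2 Mathematical Derivations

We rescale $u$ so that $\Omega=1$, and reparametrize so that $X'X=TI$. The latter leaves $M$ and $a$ unchanged. We may take $K$ larger than any fixed constant, since otherwise the bounds are trivial. The condition $K\le T/C$ makes $S$ large.

All statistics are regarded as functions of the error vector, with partial derivatives $\partial_t$. Put $\zeta=\Gamma a/\sqrt T$, so that $\max_t|\zeta_t|\le CT^{-1/2}$. For Gaussian $u$, the vector $v=u-z\zeta$ is independent of $z$ and has covariance $\Gamma-\zeta\zeta'$. The letter $Y$ denotes a nonnegative function of $v$ with $\|Y\|_q\le C_q$ for every $q$.

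Under Assumption 3, let $\tilde u\sim N(0,\Gamma)$ be independent of $e$. Put $u^\tau=\sqrt\tau\,u+\sqrt{1-\tau}\,\tilde u$ for $\tau\in[0,1]$.

A vector is *bounded* if its entries are $O(1)$. A family $(g_j)$ is *local* if it has $O(K)$ members, each with $O(T/K)$ nonzero entries, and $\max_t\sum_j|g_j(t)|\le C$. The families $(p_j)$, the nonzero $(p_{jk})$, and $(\psi_jf)$ for bounded $f$ are local. An *average* is a statistic of the form
$$\sum_j\hat z(g_j)\hat z(\bar g_j)\qquad\text{or}\qquad K\sum_j\hat z(g_j)^4,$$
where $(g_j)$ and $(\bar g_j)$ are local.

**Lemma 1.** *Let $(g_j)$ and $(\bar g_j)$ be local, and let $f$ and $g$ be bounded.*

*(i) We have $\max_t\sum_j|(Mg_j)_t|\le C$ and $|\sigma(g_j,f)|+|\sigma(Mg_j,f)|\le C/K$. Moreover, $\sigma(Mg_j,M\bar g_k)=\sigma(g_j,\bar g_k)+O(K^{-2})$.*

*(ii) $\sum_j\sigma(\psi_jf,\psi_jg)=\sigma(f,g)+O(S^{-2})$.*

*(iii) With $\epsilon=K^{-2}+K^{-1}S^{-2}$,*
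$$\sum_{j,k}\sigma(p_{jk},p_{jk})^2=V+O(\epsilon),\qquad \sum_j\sigma(p_j,p_j)^2=\sum_j\sigma(a,f_j)^2+O(\epsilon).$$

**Lemma 2.** *Let $A$ be an average. Let $w$ be centered Gaussian with covariance at most $\Gamma$, or let $w=u^\tau$. For every $q$,*
$$\|A(w)\|_q\le C_q,\qquad \|\partial_tA(w)\|_q\le C_q(TK)^{-1/2},\qquad\|A(w)-EA(w)\|_q\le C_qK^{-1/2}.$$
*Moreover, $|A(v+x\zeta)-A(v)|\le K^{-1}Y(1+|x|)^4$ for all real $x$.*

**Lemma 3.** *Let $u$ be Gaussian. Let $\Lambda\succeq0$ satisfy $\|\Lambda\|\le C/K$ and $m:=\operatorname{tr}(\Lambda\Gamma)\in[1/2,2]$. Put $V_\Lambda=\operatorname{tr}(\Lambda\Gamma\Lambda\Gamma)$ and $W_\Lambda=\zeta'\Lambda\zeta$. Let $J$ be an even function with $\bar J:=EJ(v)=O(1/K)$ and*
$$\|J(v)-\bar J\|_q\le C_qK^{-3/2},\qquad |J(v+x\zeta)-J(v)|\le K^{-2}Y(1+|x|)^{12}$$
*for all $q$ and $x$. Put $s=\sqrt{cm}$. Then, uniformly for bounded $\delta$ and for $c$ in compact subsets of $(0,\infty)$,*
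$$\begin{aligned}P\{(z+\delta)^2>c(u'\Lambda u+J(u))\}={}&1-F_\delta(cm)-cF_\delta'(cm)(\bar J-W_\Lambda)-c^2F_\delta''(cm)V_\Lambda\\&-\frac{cW_\Lambda}{2s}\sum_\pm(s\mp\delta)^2\phi(s\mp\delta)+O(K^{-2}).\end{aligned}$$

**Lemma 4.** *Let Assumption 3 hold. Let $R:\mathbb R^T\to\mathbb R$ be smooth and even, with*
$$|\partial_{t_1}\cdots\partial_{t_n}R|\le C_nT^{-n/2},\qquad \|\partial_tR(u^\tau)\|_q\le C_q(TK)^{-1/2}$$
*for all $n\ge0$, $q$ and $\tau$. Put*
$$\Pi_\delta(w)=P\{z(w)+\delta>R(w)\}+P\{-z(w)-\delta>R(w)\}$$
*and $d_\delta=\Pi_\delta(u)-\Pi_\delta(\tilde u)$. Then $d_\delta=O(K^{-2}+T^{-1/2})$ and $d_\delta+d_{-\delta}=O(K^{-2}+T^{-1})$.*

We also use two identities, obtained by differentiating $F_\delta$:
$$cF_\delta'(c)=\frac{\sqrt c}{2}(\phi_++\phi_-),\qquad c^2F_\delta''(c)=-\frac{1+c}{2}\,cF_\delta'(c)+\frac{c\delta}{4}(\phi_+-\phi_-).\tag{3}$$

**Proof of Theorem 1.** Suppose that all three ERPs are $o(S/T+S^{-2})$ along a subsequence. Since $\hat\Omega_k$ is consistent under process (0), we have $c_T\to c$ there.

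Apply Lemma 3 with $J=0$, $K=T/S$ and $\Lambda=M\mathcal KM/T$, where $\mathcal K_{st}=k((s-t)/S)$. The lemma does not require $K$ to be an integer, and $\|\mathcal K\|\le CS$. By (3), the null rejection probability under process $(i)$ is
$$P_i=1-F_0(c_Tm_i)+cF_0'(c)\{\tfrac12(1+c)V_i-(c-1)W_i\}+o(S/T).$$

Let $I_1=\int k$ and $I_2=\int k^2$. We expand $M=I-\mathbf 1\mathbf 1'/T$ and evaluate the resulting Riemann sums. After the normalization $\Omega=1$, this gives the following values, up to $o(S/T)$.

| $i$ | $m_i$ | $V_i$ | $W_i$ |
|---|---|---|---|
| 0 | $1-I_1S/T$ | $I_2S/T$ | $0$ |
| 1 | $1-I_1S/T-\{\frac13+o(1)\}\{1-k(1/S)\}$ | $I_2S/T$ | $0$ |
| 2 | $1-I_1S/T$ | $\frac54I_2S/T$ | $\frac14I_1S/T$ |

In the last row, $5/4$ is the mean square of the variance path and $1/4$ is its variance. Hence
$$P_2-P_0=\tfrac14cF_0'(c)\{\tfrac12(1+c)I_2-(c-1)I_1\}\,S/T+o(S/T).$$
For the three kernels, $(I_1,I_2)$ equals $(1,\frac23)$, $(\frac34,\frac{151}{280})$ and $(\frac54,1)$, so $I_2<I_1$. Also $c>3$ because $\alpha\le0.08$. The expression in braces is therefore negative, which forces $S/T=o(S^{-2})$.

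For each kernel, $1-k(1/S)$ is at least a positive multiple of $S^{-2}$. The same is then true of $P_1-P_0$, a contradiction. ∎

**Proof of Theorem 2.** Lemma 1 gives the bounds on $b$, $V$ and $W$. We have $\hat\Omega=u'\Lambda u$ with $\Lambda=T^{-1}\sum_jMf_jf_j'M$. By (P2), $\|\Lambda\|\le C/K$. In the notation of Lemma 3, $m=1+b-B$, $V_\Lambda=V$ and $W_\Lambda=W$.

Let $X_1,\dots,X_d$ be the columns of $X$. Put $\mu_j=X'f_j/T=O(1/K)$, so that $Mf_j=f_j-X\mu_j$. The vectors $h_i=K\sum_j\mu_{ji}f_j$ and the matrix $N=K\sum_j\mu_j\mu_j'$ are bounded. By bilinearity,
$$\begin{aligned}KB&=2\sum_i\sigma(h_i,X_i)-\sum_{i,l}N_{il}\,\sigma(X_i,X_l),\\
K\sum_j\{\sigma(a,Mf_j)^2-\sigma(a,f_j)^2\}&=-2\sum_i\sigma(a,h_i)\sigma(a,X_i)+\sum_{i,l}N_{il}\,\sigma(a,X_i)\sigma(a,X_l).\end{aligned}\tag{4}$$
The same identities hold with $\hat\sigma$ and $\hat B$ in place of $\sigma$ and $B$. In particular, $B=O(1/K)$ and $m=1+O(K^{-1}+S^{-2})$.

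Let $\rho$ be smooth and bounded, with bounded derivatives and with $\rho(y)=1/y$ for $|y|\ge1/4$. Put
$$J=\hat B+\rho(\hat\Omega)\{\tfrac12(1+c)\hat V-(c-1)\hat W\}.$$
This is an even function of the errors. By Lemma 2, $\tilde\Omega=\hat\Omega+J$ outside an event of probability $O(K^{-2})$.

By (4), $KJ=\Psi(\mathbf A)$ for a vector $\mathbf A$ of boundedly many averages. The function $\Psi$ is a linear function plus $\rho(\hat\Omega)$ times a quadratic polynomial, with bounded coefficients. Lemma 2 and the mean value theorem give the hypotheses of Lemma 3. A second-order Taylor expansion gives
$$\bar J=K^{-1}\Psi(E\mathbf A(v))+O(K^{-2}).$$

We next compute $E\mathbf A(v)$. At the argument $v$, the covariance of $\hat z(g_j)$ and $\hat z(\bar g_j)$ is
$$\sigma(Mg_j,M\bar g_j)-\sigma(Mg_j,a)\,\sigma(M\bar g_j,a)=\sigma(g_j,\bar g_j)+O(K^{-2}).$$
By Lemma 1(ii), the mean of $\hat\sigma(f,g)$ is therefore $\sigma(f,g)+O(K\epsilon)$ for bounded $f$ and $g$.

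Since $v$ is Gaussian, $\frac13E\hat z(g_j)^4=\sigma(g_j,g_j)^2+O(K^{-3})$. By Lemma 1(iii), the means of $\hat V$ and $\frac13\sum_j\hat z(p_j)^4$ are $V+O(\epsilon)$ and $\sum_j\sigma(a,f_j)^2+O(\epsilon)$. Together with (4), this yields
$$\bar J=B+\tfrac12(1+c)V-(c-1)W+O(\epsilon).$$

Insert this into Lemma 3. In terms of order $1/K$ we may replace $m$ by $1$ at a cost of $O(\epsilon)$. Also $F_\delta(cm)=F_\delta(c(1+b))-cF_\delta'(c)B+O(\epsilon)$. The terms in $B$ cancel, leaving
$$\begin{aligned}\pi(\delta)={}&1-F_\delta(c(1+b))-V\Big\{\tfrac12(1+c)\,cF_\delta'(c)+c^2F_\delta''(c)\Big\}\\&-\frac{\sqrt c\,W}{2}\sum_\pm\{(\sqrt c\mp\delta)^2-c\}\phi_\pm+O(\epsilon).\end{aligned}$$
By (3), the terms in $V$ and $W$ sum to $-L(\delta)$. Since $\epsilon=K^{-2}+K/T^2$, this proves (2). ∎

**Proof of Theorem 3.** Collect the following statistics in a vector $\mathbf A^0$:

- $\hat\Omega$ and the $\hat\sigma(f,g)$ that appear in (4);
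- $\hat V$ and $\sum_j\hat z(p_j)^4$;
- the sum $\Xi$ of the squares of all local projection coefficients used in these statistics.

Let $\mathbf A^*=E\mathbf A^0(\tilde u)$. The quadratic entries have the same means under $u$ and $\tilde u$, and the quartic entries are $O(1/K)$ in every $L^q$. By Lemma 2, $\mathbf A^0-\mathbf A^*$ is $O(K^{-1/2})$ in every $L^q$ under both laws.

On a ball of small fixed radius around $\mathbf A^*$, $(c\tilde\Omega)^{1/2}$ is a positive smooth function of $\mathbf A^0$ with bounded derivatives. Multiply it by a smooth cutoff that is supported in this ball and equals one on the ball of half the radius. Call the resulting even function of the errors $R$. Under both laws, $R=(c\tilde\Omega)^{1/2}$ outside an event of probability $O(K^{-2})$. Hence the rejection probability is $\Pi_\delta+O(K^{-2})$.

Lemma 2 gives $\|\partial_tR(u^\tau)\|_q\le C_q(TK)^{-1/2}$. On the support of $R$, $\Xi$ is bounded, so the vector of projection coefficients has bounded Euclidean norm. This vector is linear in the errors, and by Lemma 1(i) each of its partial derivatives has norm $O(T^{-1/2})$. The chain rule gives $|\partial_{t_1}\cdots\partial_{t_n}R|\le C_nT^{-n/2}$.

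Lemma 4 therefore applies. The result follows from Theorem 2 for $\tilde u$, because $F_\delta$ and $L(\delta)$ are even in $\delta$. ∎

**Proof of Lemma 1.** The entries of $I-M$ are $O(1/T)$, so those of $(I-M)g_j$ are $O(1/K)$. By Assumption 2, for any $f$ and $g$,
$$|\sigma(f,g)|\le CT^{-1}\max_t|f_t|\sum_t|g_t|.$$
These two facts give (i).

By (P1)–(P3),
$$0\le1-\sum_j\psi_j(s)\psi_j(t)=\frac12\sum_j\{\psi_j(s)-\psi_j(t)\}^2\le C(s-t)^2/S^2 .$$
Multiplying by $|f_sg_t\Gamma_{st}|/T$ and summing gives (ii).

For (iii), the symmetry of $\Gamma$ implies, for any vectors $f$ and $g$,
$$\sigma(fa,ga)=\frac1T\sum_tf_tg_t\,a_t(\Gamma a)_t-\frac1{2T}\sum_{s,t}(f_s-f_t)(g_s-g_t)\,a_sa_t\Gamma_{st}.\tag{5}$$
The first term depends only on the product $fg$. It is therefore the same for the pairs $(\psi_j,\psi_k)$ and $(\sqrt{\psi_j\psi_k},\sqrt{\psi_j\psi_k})$. It is also the same for $(1,\psi_j)$ and $(\sqrt{\psi_j},\sqrt{\psi_j})$.

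All these functions have Lipschitz constant $O(1/S)$, and only boundedly many are nonzero at $s$ or $t$. So (5) and Assumption 2 give
$$\sum_{j,k}|\sigma(f_j,f_k)-\sigma(p_{jk},p_{jk})|+\sum_j|\sigma(a,f_j)-\sigma(p_j,p_j)|\le CS^{-2}.$$
Each covariance here is $O(1/K)$, so the corresponding sums of squares differ by $O(K^{-1}S^{-2})$. Finally, $\sum_{j,k}|\sigma(f_j,f_k)|\le C$, so (i) gives $V=\sum_{j,k}\sigma(f_j,f_k)^2+O(K^{-2})$. ∎

**Proof of Lemma 2.** The Gaussian Poincaré inequality in $L^q$ (Pisier, 1986) states that $\|\xi-E\xi\|_q\le C_q\big\||D\xi|\big\|_q$ for a smooth function $\xi$ of independent standard normal variables. The constant does not depend on their number.

For a polynomial $G$ and $q\ge2$, it implies
$$\|G(w)-EG(w)\|_q^2\le C_q\sum_t\|\partial_tG(w)\|_{2q}^2.\tag{6}$$
For the Gaussian part of $w$, this follows from $\|\Gamma\|\le C$. The derivatives in $e$ contribute at most
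$$\sum_i\Big(\sum_t\|\partial_tG(w)\|_{2q}\|D_iu_t\|_{2q}\Big)^2.$$
By Assumption 3, the matrix $(\|D_iu_t\|_{2q})$ has bounded row and column sums, and hence bounded operator norm. This proves (6).

We have $\partial_t\hat z(g_j)=T^{-1/2}(Mg_j)_t$. So (6) gives $\|\hat z(g_j)\|_q\le C_qK^{-1/2}$, and Lemma 1(i) gives $\sum_j|\partial_t\hat z(g_j)|\le CT^{-1/2}$. Hölder's inequality yields the first two bounds, and (6) yields the third.

Replacing $v$ by $v+x\zeta$ adds $x\kappa_j$ to $\hat z(g_j)$, where $\kappa_j=\sigma(Mg_j,a)=O(1/K)$. Thus $A(v+x\zeta)-A(v)$ is a polynomial in $x$ of degree at most four. Its coefficients of degree two or more are $O(1/K)$ in $L^q$ by the triangle inequality.

The linear coefficient consists of terms of the form $\sum_j\kappa_j\hat z(\bar g_j)$ or $K\sum_j\kappa_j\hat z(g_j)^3$. These have mean zero, and their partial derivatives are $O(K^{-1}T^{-1/2})$ in every $L^q$. By (6), they too are $O(1/K)$ in $L^q$. ∎

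**Proof of Lemma 3.** Write $Q=v'\Lambda v$ and $\ell=\zeta'\Lambda v$, so that
$$u'\Lambda u=Q+2z\ell+z^2W_\Lambda.$$
Since $|\zeta|\le C$, we have $W_\Lambda=O(1/K)$ and $\|\ell\|_q=O(1/K)$. The $n$th cumulant of $Q$ is $2^{n-1}(n-1)!\operatorname{tr}[\{\Lambda(\Gamma-\zeta\zeta')\}^n]=O(K^{1-n})$. In particular, $EQ=m-W_\Lambda$ and $\operatorname{Var}Q=2V_\Lambda+O(K^{-2})$.

It follows that $\Delta=Q+J(v)-m$ satisfies $\|\Delta\|_q=O(K^{-1/2})$ and
$$E\Delta=\bar J-W_\Lambda,\qquad E\Delta^2=2V_\Lambda+O(K^{-2}),\qquad |E\Delta^3|+E\Delta^4=O(K^{-2}).\tag{7}$$

Enlarge $Y$ so that it is even in $v$ and exceeds $1+K|\ell|+K^{1/2}|\Delta|$. The events $\mathcal G=\{Y\le K^{1/20}\}$ and $\{|z|\le K^{1/20}\}$ fail with probability $O(K^{-n})$ for every $n$.

On $\mathcal G$, put $s_v=\sqrt{c(m+\Delta)}$ and $y_\pm=-\delta\pm s_v$. The quadratic
$$\mathcal Q(x)=(x+\delta)^2-c(m+\Delta+2x\ell+x^2W_\Lambda)$$
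has leading coefficient at least $1/2$. Its two roots are bounded, are bounded away from each other, and satisfy
$$x_\pm=y_\pm\pm\frac{c}{2s_v}(2y_\pm\ell+y_\pm^2W_\Lambda)+O(Y^2K^{-2}).$$

The event in the lemma can differ from $\{\mathcal Q(z)>0\}$ only if $|\mathcal Q(z)|\le cK^{-2}Y(1+|z|)^{12}$. On the two events above, the right side is at most one. This forces $z$ to be bounded, and then to lie within $CK^{-2}Y$ of a root. Since $z$ is standard normal and independent of $v$, the discrepancy has probability $O(K^{-2})$.

On $\mathcal G$,
$$P\{\mathcal Q(z)>0\mid v\}=1-F_\delta(c(m+\Delta))-\frac c{2s_v}\sum_\pm\phi(y_\pm)(2y_\pm\ell+y_\pm^2W_\Lambda)+O(Y^2K^{-2}).$$
Take expectations over $\mathcal G$. The term in $\ell$ vanishes, because $\ell$ is odd in $v$ while $\Delta$ and $Y$ are even. In the term in $W_\Lambda$, a Taylor expansion and (7) allow us to replace $s_v$ by $s$ at a cost of $O(K^{-2})$. Finally, expand $F_\delta(c(m+\Delta))$ to third order in $\Delta$ and use (7). ∎

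**Proof of Lemma 4.** *Step 1: the covariance identity.* Let $(P_s)$ be the Ornstein–Uhlenbeck semigroup. Each $P_s$ is a contraction on $L^q$, and $D_iP_s=\exp(-s)P_sD_i$. Define
$$\mathcal P=\int_0^\infty \exp(-s)P_s\,ds,\qquad \langle\xi,\eta\rangle=\sum_i(\mathcal PD_i\xi)\,D_i\eta .$$
For smooth $\xi$ and $\eta$, we have $\operatorname{Cov}(\xi,\eta)=E\langle\xi,\eta\rangle$ (Nourdin and Peccati, 2012, Section 2.9). The Leibniz rule, Hölder's inequality and Assumption 3 give
$$\sum_t\|\langle\xi,u_t\rangle\|_{n,q}+\sum_t\|\langle u_t,\xi\rangle\|_{n,q}\le C_{n,q}\|\xi\|_{n+1,2q}.\tag{8}$$

Write $z_1=z(u)$. Then $\|z_1\|_{n,q}\le CT^{1/2}$ and $\|D_iz_1\|_{n,q}\le CT^{-1/2}$. By (8),
$$\|\langle z_1,\xi\rangle\|_{n,q}\le CT^{-1/2}\|\xi\|_{n+1,2q}.$$
In particular, $\sum_k\|D_k\langle z_1,z_1\rangle\|_q\le C$. Each summand is at most
$$2\sup_i\|D_iz_1\|_{2q}\sum_i\|D_iD_kz_1\|_{2q}\le C/T.$$
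The Poincaré inequality now gives $\|\langle z_1,z_1\rangle-1\|_q\le C_qT^{-1/2}$.

*Step 2: integration by parts.* For smooth functions $\eta$ of $(e,\tilde u)$, define the derivation
$$\mathcal D\eta=\sqrt\tau\,\langle z_1,\eta\rangle+\sqrt{1-\tau}\,\zeta'\nabla_{\tilde u}\eta .$$
Step 1 and Gaussian integration by parts give $E\mathcal D\eta=E\{z(u^\tau)\eta\}$. Step 1 also gives, for every $q$ and every $i\ge1$,
$$\|\mathcal D^iu^\tau_t\|_q=O(T^{-1/2}),\qquad \|\mathcal Dz(u^\tau)-1\|_q=O(T^{-1/2}).$$

Let $U$ be any of the four functions $\pm z\pm\delta-R$, evaluated at $u^\tau$. The chain rule and the hypotheses on $R$ give the following bounds in every $L^q$.

- $\mathcal DU=\pm1+O(K^{-1/2})$, and $\mathcal D^iU=O(1)$ for $i\ge1$.
- $\mathcal D^i\partial_{t_1}\cdots\partial_{t_n}U=O(T^{-n/2})$ for $i\ge0$ and $n\ge1$.

Let $\lambda$ be a smooth function with $|\lambda^{(l)}|\le C_lK^{2l}$ for all $l\ge0$. We claim that
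$$|E\{\eta\,\lambda^{(l)}(U)\}|\le C_l\max_{i\le l}\|\mathcal D^i\eta\|_2.\tag{9}$$
With $\rho$ as in the proof of Theorem 2, put $\eta_1=\eta\,\rho(\mathcal DU)$. Then
$$E\{\eta\lambda^{(l)}(U)\}=E\big[\{z(u^\tau)\eta_1-\mathcal D\eta_1\}\lambda^{(l-1)}(U)\big]+E\big[\eta\{1-\rho(\mathcal DU)\mathcal DU\}\lambda^{(l)}(U)\big].$$
The last integrand vanishes unless $|\mathcal DU|<1/4$. That event has probability $O(K^{-n})$ for every $n$, which absorbs the factor $K^{2l}$.

Repeat this step $l$ times. At each stage the weight is a combination of the $\mathcal D^i\eta$ whose coefficients are bounded in every $L^q$. Since $\lambda$ is bounded, Hölder's inequality gives (9).

By the chain rule and (9), for $n\le6$ and any smooth function $\xi$ of $e$,
$$|E\{\xi\,\partial_{t_1}\cdots\partial_{t_n}\lambda(U)\}|\le CT^{-n/2}\|\xi\|_*,\tag{10}$$
where $\|\cdot\|_*=\|\cdot\|_{n_0,q_0}$ for some fixed $n_0$ and $q_0$.

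*Step 3: interpolation.* Put $\xi_{stk}=\langle\langle u_s,u_t\rangle,u_k\rangle$ and $\xi_{stkl}=\langle\xi_{stk},u_l\rangle$. By (8),
$$\sum_{s,t,k}\|\xi_{stk}\|_*+\sum_{s,t,k,l}\|\xi_{stkl}\|_*\le CT.\tag{11}$$
Let $G$ be smooth with bounded derivatives. Gaussian integration by parts in $\tilde u$ and two applications of the covariance identity give
$$\begin{aligned}\frac d{d\tau}EG(u^\tau)&=\frac12\sum_{s,t}E\{(\langle u_s,u_t\rangle-\Gamma_{st})\,\partial_s\partial_tG(u^\tau)\}\\&=\frac{\sqrt\tau}2\sum_{s,t,k}E\{\xi_{stk}\,\partial_s\partial_t\partial_kG(u^\tau)\}.\end{aligned}\tag{12}$$
For $G=\lambda(U)$, (10)–(12) give $EG(u)-EG(\tilde u)=O(T^{-1/2})$.

Now let $G$ be the sum of $\lambda(U)$ over the four choices of signs. This function is even. A further application of the covariance identity gives
$$E\{\xi_{stk}\,\partial_s\partial_t\partial_kG\}=E\xi_{stk}\;E\partial_s\partial_t\partial_kG+\sqrt\tau\sum_lE\{\xi_{stkl}\,\partial_s\partial_t\partial_k\partial_lG\}.$$
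By (10) and (11), the last term contributes $O(1/T)$ to (12).

The function $\partial_s\partial_t\partial_kG$ is odd, so its expectation vanishes at $\tau=0$. Applying (10)–(12) to it shows that its expectation is $O(T\cdot T^{-3})$ for every $\tau$. By (11), the first term also contributes $O(1/T)$. Hence $EG(u)-EG(\tilde u)=O(1/T)$.

Finally, choose smooth $\lambda_-\le1_{(0,\infty)}\le\lambda_+$ that agree outside $[-K^{-2},K^{-2}]$ and satisfy the derivative bounds of Step 2. Apply (9) with $\eta=1$ and $l=1$ to
$$\lambda(x)=K^2\int_{-\infty}^x(\lambda_+-\lambda_-).$$
This gives $E(\lambda_+-\lambda_-)(U)=O(K^{-2})$. Bounding the indicators in $\Pi_\delta$ between $\lambda_-(U)$ and $\lambda_+(U)$ proves both assertions. ∎
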